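\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-1.5 cm}{\bf Solving three-monomial Diophantine equations by one substitution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Grechuk, Grechuk and Wilcox that all two-variable Diophantine equations with three monomials can be solved algorithmically. We make one substitution, which depends only on the largest exponent in the equation. All but at most two of the new variables must then divide a coefficient, and what remains is an equation in one unknown or an equation $Au^r+Bv^s+C=0$. The reduction uses only unique factorization and the geometry of three angles in the plane. The same substitution reduces three-monomial equations in any number of variables to equations whose monomials share no variables.
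\end{abstract}

\section{Introduction}

To solve a Diophantine equation means to describe all integer zeros of a polynomial with integer coefficients. By Matiyasevich's answer to Hilbert's 10th problem \cite{Mat}, no algorithm can do this for every polynomial, and even for polynomials in two variables no algorithm is known. One therefore looks for large families that can be solved.

One source of such families is a bound on the number of monomials. Two-monomial equations were treated in 1933 by Bell \cite{Bell} and Ward \cite{Ward}. In 1969, Baker \cite{Baker} proved a theorem that settles the difficult cases of the three-monomial equation
\begin{equation}\label{eq:basic}
Au^r+Bv^s+C=0.
\end{equation}
In 2023, Grechuk, Grechuk and Wilcox \cite[Theorem 2.4]{GGW} proved that \emph{every} three-monomial equation in two variables can be solved. They bring the equation to the form $ax^n+bx^ky^l+cy^m=0$ and consider three cases, according to the sign of $\Delta=mn-nl-mk$. For $\Delta<0$ they use an irreducibility criterion and Walsh's effective form \cite{Walsh} of Runge's theorem \cite{Runge}. For $\Delta=0$ they pass to two-monomial equations. For $\Delta>0$ they divide the primes into five classes, solve linear equations and inequalities for the exponents in each class, and arrive at \eqref{eq:basic}.

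A shorter proof was given by Corvaja and Zannier \cite[Section 1.1]{CZ}, and by Corvaja, Lombardo and Zannier \cite[Section 1.2.1]{CLZ}. After setting aside the case $\Delta=0$, they show that the curve is irreducible, construct an abelian group acting on its function field, and identify the curve with a fibre product of two cyclic covers of the affine line. For the integral points on such a fibre product they refer to known effective methods. Their result is more general, since it covers $S$-integers in number fields, which we do not consider.

In this work, we reduce every two-variable three-monomial equation to \eqref{eq:basic} by one elementary argument. We write $x$ and $y$ as products of powers of new variables in such a way that, after cancellation, the three monomials have no common prime factor. A new variable that occurs in two monomials must then divide the coefficient of the third, and at most two variables escape this rule. There is no normal form, no case division by $\Delta$, and no separate treatment of the primes dividing the coefficients. We do not use Runge's theorem, irreducibility, or any theory of algebraic curves. The only deep input is Baker's theorem, and it is applied only to \eqref{eq:basic}. This equation is itself a special case of the problem, so every proof has to solve it.

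The ingredients have the following origins. Working one prime at a time, with \eqref{eq:basic} as the target, is the strategy of \cite{GGW}, and the role of the Newton polygon in that strategy is pointed out in \cite{CZ,CLZ}. The rounding step in Lemma \ref{le:factor} is the standard proof of Gordan's lemma \cite[Section 1.2]{Fulton}. Attaching an integer variable to each ray of a subdivided cone is familiar from toric resolutions \cite[Section 2.6]{Fulton} and torsor parametrizations \cite{Salberger}, although no result of these theories is needed here. Our contribution is to factor $x$ and $y$ \emph{without regard to the coefficients}, and to observe that divisibility then does the rest.

Section \ref{sec:two} recalls how \eqref{eq:basic} is solved, proves the main theorem, and gives examples. Section \ref{sec:gen} applies the same substitution in any number of variables and recovers the reduction theorem \cite[Theorem 3.3]{GGW}. Section \ref{sec:concl} contains concluding remarks.

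\section{Three monomials in two variables}\label{sec:two}

\subsection{Equations that are known to be solvable}

Solution sets may be infinite, so we first fix the form of the answer. To \emph{describe} a subset of ${\mathbb Z}^2$ will mean to present it as a finite union of explicitly given sets of the following types, where $P$ and $Q$ are polynomials with integer coefficients:
\begin{itemize}
\item[(a)] a single point;
\item[(b)] a polynomial family $\{(P(t),Q(t)) : t\in{\mathbb Z}\}$;
\item[(c)] a Pell family $\{(P(T^kz),Q(T^kz)) : k\in{\mathbb Z}\}$, where $z\in{\mathbb Z}^2$ and $T\in \mathrm{SL}_2({\mathbb Z})$.
\end{itemize}
Polynomial maps with integer coefficients preserve these types. An equation in one unknown causes no difficulty: either it holds identically, or all its non-zero integer solutions divide its lowest non-zero coefficient.

We use the following theorem of Baker.

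\begin{theorem}[\cite{Baker}]\label{th:Baker}
Let $s\geq 2$, and let $P$ be a polynomial with integer coefficients and at least three simple complex zeros. Then the integer solutions of $Y^s=P(X)$ are bounded in absolute value by a number computable from $s$ and $P$.
\end{theorem}

The next statement is a standard consequence, also used in \cite[Section 2.1]{GGW}. We include the proof for completeness.

\begin{proposition}\label{prop:basic}
Given non-zero integers $A,B,C$ and positive integers $r,s$, one can describe all integer solutions of \eqref{eq:basic}.
\end{proposition}
\begin{proof}
By symmetry, let $r\geq s$. If $s=1$, each residue $\rho$ modulo $B$ with $B\mid A\rho^r+C$ gives the polynomial family $u=Bt+\rho$, $v=-(Au^r+C)/B$, and there are no other solutions.

If $r=s=2$, we have $U^2-Dv^2=-AC$ with $U=Au$ and $D=-AB$. If $D$ is negative or a square, this bounds $U$ and $v$ (in the latter case, factor the left-hand side). Otherwise it is a general Pell equation. Its solutions $U+v\sqrt D$ are obtained from a computable finite set by multiplying by the integer powers of the fundamental solution $\xi+\eta\sqrt D$ of $\xi^2-D\eta^2=1$, see \cite[Chapter 4]{AA}. These multiplications preserve the condition $A\mid U$, because $A\mid D$. So we get finitely many Pell families.

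In all other cases $r\geq 3$ and $s\geq 2$. Then $(Bv)^s=-B^{s-1}(Au^r+C)$, the right-hand side has $r$ simple zeros, and Theorem \ref{th:Baker} applies.
\end{proof}

\subsection{The algorithm}

Consider the general equation
\begin{equation}\label{eq:main}
a_1x^{n_1}y^{m_1}+a_2x^{n_2}y^{m_2}+a_3x^{n_3}y^{m_3}=0,
\end{equation}
where $a_1,a_2,a_3$ are non-zero integers and $(n_i,m_i)$ are three distinct pairs of non-negative integers. Our aim is the following theorem, first proved in \cite{GGW}.

\begin{theorem}\label{th:main}
There is an algorithm that takes an arbitrary equation \eqref{eq:main} as input and describes all its integer solutions.
\end{theorem}

We first define the substitution. Let $d$ be the largest exponent in \eqref{eq:main}, and let $W$ be the set of all pairs $w=(\alpha,\beta)$ of coprime integers with $0\leq\alpha,\beta\leq 2d$. Introduce one variable $u_w$ for each $w\in W$, and put
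\begin{equation}\label{eq:subst}
x=\prod_{w=(\alpha,\beta)\in W}u_w^{\alpha},\qquad
y=\prod_{w=(\alpha,\beta)\in W}u_w^{\beta}.
\end{equation}
Then $u_w$ enters the $i$-th monomial of \eqref{eq:main} with exponent $L_i(w)=n_i\alpha+m_i\beta$. Let $L(w)=\min_i L_i(w)$. Cancelling the common factor $\prod_w u_w^{L(w)}$ turns \eqref{eq:main} into
\begin{equation}\label{eq:reduced}
a_1M_1+a_2M_2+a_3M_3=0,\qquad\text{where}\quad M_i=\prod_{w\in W}u_w^{L_i(w)-L(w)}.
\end{equation}

Let $K_i$ be the set of real points $w$ of the quadrant $\alpha,\beta\geq 0$ at which $L_i(w)=L(w)$. The sets $K_1,K_2,K_3$ cover the quadrant, and
\begin{equation}\label{eq:absent}
u_w \text{ is absent from } M_i \quad\Longleftrightarrow\quad w\in K_i.
\end{equation}
Each $K_i$ is cut out of the quadrant by the inequalities $L_i\leq L_j$. It is therefore a convex angle, possibly reduced to a ray or to the origin, whose sides lie on the axes or on the lines $L_i=L_j$. Such a side has direction $(1,0)$, $(0,1)$ or $(|m_i-m_j|,|n_i-n_j|)$. Hence $K_i$ is the set of non-negative linear combinations of two integer vectors, possibly equal or zero, with coordinates in $[0,d]$.

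We need just one lemma. It does not involve the coefficients $a_i$, and $(x,y)$ in it need not be a solution.

\begin{lemma}\label{le:factor}
Any non-zero integers $x,y$ can be written in the form \eqref{eq:subst} with non-zero integers $u_w$ such that $\gcd(M_1,M_2,M_3)=1$.
\end{lemma}
\begin{proof}
Let $p$ be a prime, and let $z=(x_p,y_p)$ be the pair of exponents of $p$ in $x$ and $y$. Choose $i$ with $z\in K_i$, and write $z=\lambda f+\mu g$, where $\lambda,\mu\geq 0$ and $f,g$ are the two vectors that span $K_i$. Then
$$
z=\lfloor\lambda\rfloor f+\lfloor\mu\rfloor g+h,
$$
where $h=(\lambda-\lfloor\lambda\rfloor)f+(\mu-\lfloor\mu\rfloor)g$ is an integer vector in $K_i$ with coordinates at most $2d$. Each of $f,g,h$ is zero or a positive integer multiple of an element of $W\cap K_i$. So $z=\sum_{w\in W}c_{w,p}\,w$ for some non-negative integers $c_{w,p}$ that vanish whenever $w\notin K_i$.

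Do this for every prime and put $u_w=\prod_p p^{c_{w,p}}$. Then \eqref{eq:subst} holds for $|x|$ and $|y|$, and we correct the signs by changing those of $u_{(1,0)}$ and $u_{(0,1)}$. By \eqref{eq:absent}, no prime $p$ divides the monomial $M_i$ whose index was chosen for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The cases $x=0$ and $y=0$ give equations in one unknown. By Lemma \ref{le:factor}, every other solution of \eqref{eq:main} comes from a solution of \eqref{eq:reduced} in non-zero integers with $\gcd(M_1,M_2,M_3)=1$. Conversely, \eqref{eq:subst} maps every integer solution of \eqref{eq:reduced} to a solution of \eqref{eq:main}. Below, $\{i,j,k\}=\{1,2,3\}$.

\emph{A variable that occurs in two monomials divides a coefficient.} If $u_w$ occurs in $M_j$ and $M_k$, then it divides $a_iM_i$ by \eqref{eq:reduced}. It is coprime to $M_i$, because $\gcd(M_1,M_2,M_3)=1$. Hence $u_w\mid a_i$. We go through the finitely many ways of assigning such divisors, of either sign, to all these variables. It remains to solve \eqref{eq:reduced} for each assignment.

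\emph{At most two variables are left.} If $u_w$ has not been assigned a value, then $w\in K_j\cap K_k$ for some $j\neq k$, by \eqref{eq:absent}. The set $K_j\cap K_k$ lies on the line $L_j=L_k$, so it contains at most one element of $W$. Call this element $w_i$ if it exists. Suppose that $w_1,w_2,w_3$ all exist and are distinct. They lie in one quadrant, so one of them, say $w_3$, lies in the angle between the other two. Since $w_1,w_2\in K_3$ and $K_3$ is a convex angle, we get $w_3\in K_3$. Then $w_3\in K_2\cap K_3$, that is, $w_3=w_1$, a contradiction.

If fewer than two variables are left, \eqref{eq:reduced} is an equation in at most one unknown. Otherwise, after renumbering, the variables left are $u=u_{w_1}$ and $v=u_{w_2}$ with $w_1\neq w_2$. Then $w_1$ lies in $K_2\cap K_3$ but not in $K_1$, so $u$ occurs in $M_1$ and nowhere else. Similarly, $v$ occurs in $M_2$ and nowhere else. Thus \eqref{eq:reduced} reads $Au^r+Bv^s+C=0$ with $ABC\neq 0$ and $r,s\geq 1$, and Proposition \ref{prop:basic} describes its solutions. Applying \eqref{eq:subst} to them completes the description for \eqref{eq:main}.
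\end{proof}

\subsection{Examples}

In practice, $W$ can be replaced by any subset that contains $(1,0)$ and $(0,1)$ and is large enough for every integer point of each $K_i$ to be a sum of elements of $W\cap K_i$. Take the family
\begin{equation}\label{eq:Masser}
x^4+axy+y^3=0,\qquad a\neq 0,
\end{equation}
which, as reported in \cite{GGW}, Masser had offered as an apparently intractable example. Here $(L_1,L_2,L_3)=(4\alpha,\alpha+\beta,3\beta)$, and the angles $K_3$, $K_2$, $K_1$ are separated by the rays through $(2,1)$ and $(1,3)$. The six vectors in Table \ref{tab:Masser} suffice, because any two consecutive ones form a basis of ${\mathbb Z}^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$w$ & $(1,0)$ & $(2,1)$ & $(1,1)$ & $(1,2)$ & $(1,3)$ & $(0,1)$\\ \hline\hline
exponent in $M_1$ & 4 & 5 & 2 & 1 & 0 & 0\\ \hline
exponent in $M_2$ & 1 & 0 & 0 & 0 & 0 & 1\\ \hline
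exponent in $M_3$ & 0 & 0 & 1 & 3 & 5 & 3\\ \hline
$u_w$ & $\pm1$ & $u$ & $q\mid a$ & $t\mid a$ & $v$ & $\pm1$\\ \hline
\end{tabular}
\caption{The substitution for equation \eqref{eq:Masser}.\label{tab:Masser}}
\end{table}

All signs can be absorbed into $u$ and $v$. Hence the solutions with $xy\neq0$ are
$$
x=qtu^2v,\qquad y=qt^2uv^3,\qquad\text{where}\quad q^2t\,u^5+qt^3\,v^5=-a,\quad uv\neq0,
$$
and $q,t$ are positive divisors of $a$. These are the Thue equations found by successive gcd computations in \cite[Proposition 2.3]{GGW}. For instance, for $a=88$ the values $(q,t,u,v)=(2,22,-3,1)$ give $(x,y)=(396,-2904)$.

Next, take $a_1x^n+a_2x^ky^l+a_3y^m=0$ with positive exponents and $nl+mk>mn$. This is the case in which \cite{GGW} uses Runge's theorem. Since $k/n+l/m>1$, we have $L_2>\min(L_1,L_3)$ at every non-zero point of the quadrant, so $K_2=\{0\}$. Only one variable is left, namely the one with $w\in K_1\cap K_3$, and it occurs only in $M_2$. The algorithm ends with equations $Au^r+C=0$, so in this case even Baker's theorem is not used.

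\section{Three monomials in any number of variables}\label{sec:gen}

Let us now consider the equation
\begin{equation}\label{eq:gen}
\sum_{i=1}^3 a_i\prod_{\ell=1}^n x_\ell^{e_{i\ell}}=0,\qquad a_1a_2a_3\neq0.
\end{equation}
We may assume that every variable occurs in it. Setting a variable to zero leaves at most two monomials, a case covered by \cite{Bell,Ward}, so we look for solutions in non-zero integers. As in \cite{GGW}, an equation has \emph{independent monomials} if no variable occurs in two of its monomials, and a solution of such an equation is \emph{primitive} if variables from different monomials take coprime values. The following result is \cite[Theorem 3.3]{GGW}.

\begin{theorem}\label{th:gen}
Given an equation \eqref{eq:gen}, one can compute finitely many three-monomial equations with independent monomials, each with a monomial substitution, such that the solutions of \eqref{eq:gen} in non-zero integers are exactly the images of their primitive solutions in non-zero integers. Variables of a substitution that are absent from its equation are arbitrary non-zero integers.
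\end{theorem}
\begin{proof}
Put $L_i(w)=\sum_\ell e_{i\ell}w_\ell$ for $w\in{\mathbb R}_{\geq0}^n$, and define $L$ and $K_i$ as before. Each $K_i$ is a cone in ${\mathbb R}_{\geq0}^n$ given by finitely many linear inequalities with integer coefficients. It is therefore spanned by integer vectors along its finitely many edges, and these can be computed. Let $H$ be the sum of all coordinates of all these vectors, for $i=1,2,3$. Let $W$ consist of the integer vectors in $[0,H]^n$ whose coordinates have greatest common divisor $1$. The substitution $x_\ell=\prod_{w\in W}u_w^{w_\ell}$ again leads to \eqref{eq:reduced}. Lemma \ref{le:factor} holds with the same proof: we round down the coefficients of all the spanning vectors, and use the unit vectors to correct the signs.

Take a solution of \eqref{eq:gen} in non-zero integers and factor it by the lemma. For a prime $p$, order the monomials so that $p\nmid M_i$ and the exponent of $p$ in $M_j$ is at most that in $M_k$. By \eqref{eq:reduced}, the full power of $p$ in $M_j$ divides $a_i$. Remove all factors $p$ from the variables occurring in $M_j$; afterwards, among the three monomials, $p$ can divide only $M_k$. Doing this for every $p$, and removing the signs too, we obtain $u_w=\delta_wu'_w$, where $\delta_w\mid a_1a_2a_3$, $u'_w>0$, and the values of $M_1,M_2,M_3$ at $(u'_w)$ are pairwise coprime. In particular, $u'_w=1$ if $u_w$ occurs in two monomials.

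For each of the finitely many choices of the divisors $\delta_w$, substitute into \eqref{eq:reduced} the value $u_w=\delta_w$ if $u_w$ occurs in two monomials, and $u_w=\delta_wu'_w$ otherwise. The resulting equations have independent monomials, and our solution comes from a primitive solution of one of them. Conversely, all their solutions give solutions of \eqref{eq:gen}.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both theorems rest on Lemma \ref{le:factor}, which turns the greatest common divisor of three monomials into a monomial in new variables, so that it can be cancelled. The coefficients enter only afterwards, through their divisors. The one feature special to two variables is that three angles covering a quadrant have at most two dividing rays, and this is why the reduction ends at \eqref{eq:basic}.

The proof also gives an explicit count. If $\tau$ is the number of positive divisors of $a_1a_2a_3$, the solutions of \eqref{eq:main} with $xy\neq0$ are found from at most $(2\tau)^{(2d+1)^2}$ equations, each of the form \eqref{eq:basic} or in at most one unknown. Example \eqref{eq:Masser} shows that far fewer may be enough. The method does not make the individual equations \eqref{eq:basic} any easier, and they remain the expensive part of the algorithm.

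\begin{thebibliography}{99}

\bibitem{AA} T. Andreescu, D. Andrica, \emph{Quadratic Diophantine Equations}, Springer, New York, 2015.

\bibitem{Baker} A. Baker, Bounds for the solutions of the hyperelliptic equation, Proc. Cambridge Philos. Soc. 65 (1969) 439--444.

\bibitem{Bell} E. T. Bell, Reciprocal arrays and Diophantine analysis, Amer. J. Math. 55 (1933) 50--66.

\bibitem{CLZ} P. Corvaja, D. Lombardo, U. Zannier, Examples of effectivity for integral points on certain curves of genus 2, arXiv:2411.17930 (2024).

\bibitem{CZ} P. Corvaja, U. Zannier, Examples of effectivity for integral points on certain curves of genus 2, arXiv:2308.15505 (2023).

\bibitem{Fulton} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GGW} B. Grechuk, T. Grechuk, A. Wilcox, Diophantine equations with three monomials, arXiv:2307.02513 (2023).

\bibitem{Mat} Yu. V. Matiyasevich, Enumerable sets are Diophantine, Soviet Math. Dokl. 11 (1970) 354--358.

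\bibitem{Runge} C. Runge, Ueber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen, J. Reine Angew. Math. 100 (1887) 425--435.

\bibitem{Salberger} P. Salberger, Tamagawa measures on universal torsors and points of bounded height on Fano varieties, Ast\'erisque 251 (1998) 91--258.

\bibitem{Walsh} P. G. Walsh, A quantitative version of Runge's theorem on Diophantine equations, Acta Arith. 62 (1992) 157--172.

\bibitem{Ward} M. Ward, A type of multiplicative Diophantine system, Amer. J. Math. 55 (1933) 67--76.

\end{thebibliography}

\end{document}
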